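# A $\delta_{CP}$ determination that is robust against every $\nu_e$ cross-section deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reach of DUNE and T2HK for leptonic CP violation depends on the $\nu_e$ and $\bar\nu_e$ cross sections. Pinheiro and Urrea recently varied these within a family of deformations with two parameters per channel. They found that a 2% flux-integrated measurement at $\nu$SCOPE restores sensitivities of $6.5\sigma$ and $8.6\sigma$. We extend the marginalization to all non-negative functions of energy and treat it analytically. We prove that an energy-resolved calibration sample, $\kappa$ times as large as the appearance signal at each energy, preserves at least a fraction $\kappa/(1+\kappa)$ of the nominal $\Delta\chi^2$. The constant is optimal, and a $5\sigma$ sensitivity at maximal CP violation follows from $\kappa\simeq1.04$ for DUNE and $\kappa\simeq0.51$ for T2HK. A flux-integrated measurement gives no such guarantee. For T2HK we construct a deformation that imitates maximal CP violation and is penalized by $\nu$SCOPE with $\Delta\chi^2<1$. In a six-bin example modelled on DUNE, the $\nu$SCOPE events preserve 91% of the nominal significance when resolved in energy, and 23% when integrated.

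## 1 Introduction

Long-baseline experiments search for CP violation by counting $\nu_e$ and $\bar\nu_e$ events in a beam of muon neutrinos. Their near detectors record mostly muon-flavor interactions, so the electron-flavor cross sections must be supplied separately. Huber, Mezzetto and Schwetz identified this as a limiting uncertainty for T2HK [1]. Comparisons of nuclear models place it at a few percent or less [2,3], and learned structure functions may reduce the model dependence further [4]. These approaches assume lepton universality.

Pinheiro and Urrea [5] dropped this assumption. They multiplied each electron-flavor cross section by a factor $1+f(E)$ constrained only by existing data. At maximal CP violation, the sensitivity fell from about $7\sigma$ to $4\sigma$ for DUNE and from $8.6\sigma$ to $4.7\sigma$ for T2HK. They then added a 2% measurement of one flux-averaged ratio per beam polarity, $R_{\rm NBOA}$, at the proposed $\nu$SCOPE facility [6], and recovered $6.5\sigma$ and $8.6\sigma$.

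These figures come from a scan in which $f$ is built from a ratio of oscillation probabilities, with one amplitude and one phase. Such functions are the most harmful ones for the far detector alone. They need not be once an external constraint is added, because they tie the deformation at 0.6 GeV to the deformation at several GeV. Moreover, a scan over a subfamily bounds the marginalized $\Delta\chi^2$ only from above, whereas robustness requires a bound from below.

In this work we marginalize over every deformation. Our main result is such a lower bound, valid with Poisson statistics, far-detector backgrounds and all the usual nuisance parameters. We also show that the restoration reported for T2HK does not extend to the full function space, and we state what a calibration experiment must deliver instead. No simulation is used: our numbers are quoted from the literature or evaluated directly from the formulas below.

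Several of the tools are known. Independent pulls in each energy bin are a standard description of shape uncertainties [7]. The duality in Sec. 4.1 is an instance of testing by convex optimization [8,9]. The proof of the main bound uses the on/off likelihood ratio [10] and a comparison of experiments in the sense of Blackwell [11]. The guarantee itself and the limits on $\nu$SCOPE are, to our knowledge, new.

Section 2 defines the problem and Sec. 3 bounds the low-energy $\nu_e$ sample of $\nu$SCOPE. Section 4 contains the general results, which Sec. 5 applies to T2HK and DUNE. We conclude in Sec. 6. Proofs and numerical details are collected in three appendices.

## 2 The cross section as an unknown function

### 2.1 Event rates and test statistic

Let $h=1+f\ge0$ multiply the reference cross section. The functions for $\nu_e$ and $\bar\nu_e$ are independent, and integrals over true energy include a sum over both unless stated otherwise. As in Ref. [5], the muon-flavor cross sections are taken as known. In the far detector $h$ acts only on the appearance signal, and the same $h$ applies at the calibration experiment.

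The expected count in far-detector bin $i$ is

$$\mu_i(\theta,h)=b_i(\theta)+\int K_i(\theta,E)\,h(E)\,dE. \tag{1}$$

The kernel $K_i\ge0$ contains the flux, oscillation probability, reference cross section and detector response. The symbol $\theta$ collects the oscillation parameters and the ordinary pulls, with penalty $\Pi(\theta)\ge0$. Disappearance bins have $K_i=0$. The Asimov data $n_i>0$ are generated with $h=1$.

We write

$$d(n,\mu)=2\Big[\mu-n+n\ln\frac n\mu\Big],\qquad \psi(y)=2(y-1-\ln y),$$

so that $d(n,ny)=n\psi(y)$. The sensitivity is $\sqrt{\Delta\chi^2}$, where

$$\Delta\chi^2=\inf_{\theta:\ \delta_{CP}\in\{0,\pi\}}\ \inf_{h\ge0}\Big\{\sum_i d\big(n_i,\mu_i(\theta,h)\big)+\Pi(\theta)+\chi^2_{\rm cal}(h)\Big\}. \tag{2}$$

The infimum runs over all bounded measurable $h\geq 0$. Fixing $h=1$ gives the nominal value $\Delta\chi^2_{\rm nom}$. Existing cross-section data add a further term $\chi^2_{\rm old}(h)\ge0$. We omit it unless stated, and including it cannot invalidate a lower bound.

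### 2.2 Two kinds of calibration

Let $m(E)$ be the true-energy event spectrum of the calibration experiment, and $w(E)$ the same spectrum normalized to one in each channel. The $R_{\rm NBOA}$ prior of Ref. [5] is

$$\chi^2_{\rm cal}=\sum_{\nu_e,\bar\nu_e}\Big(\frac{1}{0.02}\int w f\,dE\Big)^2. \tag{3}$$

Alternatively, the events can be sorted into bins $j$ with kernels $C_j\ge0$ and $\sum_jC_j\le m(E)$. Then

$$\chi^2_{\rm cal}=\sum_j m_j\,\psi(y_j),\qquad m_j=\int C_j\,dE,\qquad y_j=\frac1{m_j}\int C_jh\,dE. \tag{4}$$

### 2.3 Oscillation probability

The theorems do not depend on the form of the probability. For the numerical examples we use the standard approximation [12]

$$P=A^2+B^2+2AB\cos(\Delta\pm\delta_{CP}),\quad A=0.202\,\Delta\,\frac{\sin(\Delta\mp a)}{\Delta\mp a},\quad B=0.0201\,\Delta\,\frac{\sin a}{a}, \tag{5}$$

with upper signs for neutrinos. The coefficients correspond to normal ordering with $\theta_{23}=43.3^\circ$, $\sin^2\theta_{13}=0.0222$, $\sin^2\theta_{12}=0.309$ and $\Delta m^2_{21}/\Delta m^2_{31}=0.0299$. For T2HK, $\Delta=0.938\ {\rm GeV}/E$ and $a=0.074$. For DUNE, $\Delta=4.134\ {\rm GeV}/E$ and $a=0.355$. The true phase is $-90^\circ$ in both examples.

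## 3 The $\nu_e$ sample of $\nu$SCOPE

The monitored $\nu_e$ flux of $\nu$SCOPE comes from $K^+\to\pi^0e^+\nu_e$ decays of 8.5 GeV kaons. The exposure is chosen to give a 1% statistical error [6], so we take a total of $10^4$ events. Very few of them lie at T2HK energies, for a kinematic reason.

Lorentz invariance limits the neutrino yield of one such decay to

$$\frac{dN}{dE\,d\Omega}\le\frac{\lambda E}{4\pi},\qquad\lambda=63\ {\rm GeV}^{-2}, \tag{6}$$

for every kaon momentum and every emission angle (Appendix B). For $N_{e3}$ decays and $N_T$ target nucleons at longitudinal distance $z$ from the decay point, this implies

$$m(E)\le N_{e3}\,N_T\,\sigma(E)\,\langle z^{-2}\rangle\,\frac{\lambda E}{4\pi}. \tag{7}$$

We insert the design values of Ref. [6]. Below 2 GeV we take $\sigma/E\le1.2\times10^{-38}\ {\rm cm^2/GeV}$ per nucleon for $\nu_e$, and one third of this for $\bar\nu_e$. We also assume that the $K^-$ exposure does not exceed the $K^+$ one. With $E$ in GeV,

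$$m_{\nu_e}(E)\le300\,E^2,\qquad m_{\bar\nu_e}(E)\le100\,E^2\quad\text{events per GeV}. \tag{8}$$

At most 45 monitored $\nu_e$ events therefore lie between 0.4 and 0.8 GeV. At fixed kaon yield, detector mass and distance, no change of beam momentum or off-axis angle can raise this above 100, even if every kaon decays in the tunnel.

## 4 Analysis

### 4.1 Exact marginalization

The minimization over functions can be replaced by a maximization over finitely many bin weights. Fix $\theta$, and let $k$ run over the bins of both experiments, with data $n_k$, backgrounds $b_k$ and kernels $K_k$.

**Theorem 1.**

$$\inf_{h\ge0}\sum_kd\big(n_k,\mu_k(h)\big)=\max_u\ 2\sum_k\big[n_k\ln(1+u_k)-u_kb_k\big], \tag{9}$$

*where the maximum is over $u_k>-1$ such that $\sum_ku_kK_k(E)\le0$ for almost every $E$, in both channels.*

The proof is in Appendix A. Any admissible set of weights thus certifies a lower bound that holds for all deformations and any detector response.

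The weights also define a test that does not rely on Wilks' theorem. Fix them in advance, and let $q$ be the expression being maximized, evaluated on observed Poisson counts. Under the hypothesis $(\theta,h)$,

$$\langle e^{q/2}\rangle=\exp\int h\sum_ku_kK_k\,dE\le1 .$$

By Markov's inequality, ${\rm Prob}(q\ge q_0)\le e^{-q_0/2}$ for every $h$.

### 4.2 A guaranteed sensitivity

Our main result compares Eq. (2) directly with the nominal analysis. Write $\mu_i=\mu_i(\theta,1)$.

**Theorem 2.** *Use the calibration term (4). Suppose that for each tested $\theta$ there are numbers $T_{ij}\ge0$ such that*

$$K_i(\theta,E)=\sum_jT_{ij}\,C_j(E),\qquad\sum_iT_{ij}\max\Big(1,\frac{n_i}{\mu_i}\Big)\le\frac1\kappa\quad\text{for all }j. \tag{10}$$

*Then*

$$\frac{\kappa}{1+\kappa}\,\Delta\chi^2_{\rm nom}\ \le\ \Delta\chi^2\ \le\ \Delta\chi^2_{\rm nom}. \tag{11}$$

*The factor $\kappa/(1+\kappa)$ cannot be improved.*

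The proof is in Appendix A. The first condition in Eq. (10) says that the calibration resolves energy well enough to rebuild each far-detector bin. The second says that it has enough events.

If the calibration measures true energy, the first condition holds for any far-detector response, with $T_i(E)=K_i(E)/m(E)$. The second then reads

$$m(E)\ \ge\ \kappa\sum_iK_i(\theta,E)\max(1,n_i/\mu_i). \tag{12}$$

In words, the calibration spectrum must exceed $\kappa$ times the tested appearance spectrum, scaled up wherever the data lie above the prediction.

The proof works separately at each $\theta$. Equation (11) therefore holds for every true value of $\delta_{CP}$ and either mass ordering, and it applies equally to the octant test. It can be combined with any published nominal sensitivity. With those of Ref. [5] at maximal CP violation, the guaranteed values of $\sqrt{\Delta\chi^2}$ are:

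| $\kappa$ | 0.51 | 1.04 | 2 | 4 |
|---|---|---|---|---|
| DUNE (nominal 7) | 4.1 | 5.0 | 5.7 | 6.3 |
| T2HK (nominal 8.6) | 5.0 | 6.1 | 7.0 | 7.7 |

### 4.3 Flux normalization and energy resolution

**Flux normalization.** In each channel, let the calibration flux carry a factor $e^\eta$ with penalty $\eta^2/\sigma_\Phi^2$. Let the nominal analysis contain a signal factor $e^\zeta$ with penalty $\zeta^2/\sigma_0^2$. Absorbing $e^\eta$ into $h$ leaves $e^{\zeta-\eta}$ in the far detector. If $\sigma_\Phi^2\le\sigma_0^2/\kappa$, then

$$\frac{\zeta^2}{\sigma_0^2}+\frac{\eta^2}{\sigma_\Phi^2}\ge\frac{(\zeta-\eta)^2}{\sigma_0^2+\sigma_\Phi^2}\ge\frac{\kappa}{1+\kappa}\,\frac{(\zeta-\eta)^2}{\sigma_0^2},$$

and Eq. (11) is unchanged. For $\sigma_0=2\%$, the 1% flux error of $\nu$SCOPE is covered for all $\kappa\le4$.

**Energy resolution.** If the calibration has a resolution comparable to that of the far detector, the first condition in Eq. (10) may fail. Theorem 1 still applies. Given far-detector weights $u_i$, one needs calibration weights $-v_j>-1$ with $\sum_jv_jC_j\ge\sum_iu_iK_i$.

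For Gaussian smearing of width $s$ in $\ln E$ and fine bins, these can be written down. Bound $\sum_iu_iK_i/m$ from above by a trigonometric polynomial in $\ln E$, and multiply its mode of wavenumber $p$ by $e^{p^2s^2/2}$. Smearing returns the original polynomial, and a common rescaling of $u$ and $v$ ensures $v<1$. For $s=0.15$ and $p=3$ the factor is 1.11.

### 4.4 Upper bounds

Let $W$ be the set of true energies that feed the appearance samples, and define

$$h_*=1+f_*=\frac{P(E;\delta_{CP}^{\rm true})}{P(E;0)}\ \text{ in }W,\qquad h_*=1\ \text{ elsewhere}. \tag{13}$$

In this subsection and in Sec. 5.1 we neglect the weak dependence of the backgrounds and disappearance samples on $\delta_{CP}$; for the latter see Ref. [13].

**Proposition 3.**

*(a) Use the prior (3). If $\int_Ww<1$ and $\int_Wwh_*\le1$ in each channel, then $\Delta\chi^2=0$.*

*(b) With the prior (3) and existing data, $\Delta\chi^2\le\chi^2_{\rm old}(h_*)+\sum_{\nu_e,\bar\nu_e}\big(\int_Wwf_*/0.02\big)^2$.*

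*(c) With Eq. (4) and any binning, $\Delta\chi^2\le\int_Wm\,\psi(h_*)\,dE$. Existing data add at most $\chi^2_{\rm old}(h_*)$.*

*Proof.* Set $\delta_{CP}=0$ and keep the other parameters at their true values. Any $h$ equal to $h_*$ in $W$ then reproduces every far-detector count.

For (a), take $h=(1-\int_Wwh_*)/(1-\int_Ww)\ge0$ outside $W$, which makes Eq. (3) vanish. For (b), evaluate Eq. (2) at $h_*$. For (c), convexity of $\psi$ gives $m_j\psi(y_j)\le\int C_j\psi(h_*)\,dE$, and we sum over $j$. ∎

## 5 The $\delta_{CP}$ determination

### 5.1 T2HK with $\nu$SCOPE

The T2HK analysis of Ref. [5] uses reconstructed energies from 0.4 to 1.2 GeV, and its cross-section fit starts at 0.4 GeV. We take $W=[0.4,1.5]$ GeV and neglect migration from outside this interval. Equation (5) gives

$$f_*=\frac{2r(\pm\sin\Delta-\cos\Delta)}{1+r^2+2r\cos\Delta},\qquad r=\frac BA\simeq0.10\,\frac{\Delta\mp a}{\sin(\Delta\mp a)}. \tag{14}$$

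| $E$ [GeV] | 0.40 | 0.45 | 0.50 | 0.60 | 0.75 | 0.90 | 1.50 |
|---|---|---|---|---|---|---|---|
| $f_*$ for $\nu_e$ | 1.25 | 0.73 | 0.50 | 0.29 | 0.15 | 0.07 | −0.04 |
| $f_*$ for $\bar\nu_e$ | −0.02 | −0.24 | −0.30 | −0.32 | −0.31 | −0.30 | −0.26 |

By Eq. (8), the six intervals of this table contain at most 2.7, 3.4, 9.1, 20.6, 30.7 and 265 monitored $\nu_e$ events. In those intervals $|f_*|$ is at most 1.25, 0.73, 0.51, 0.29, 0.15 and 0.08. For $\bar\nu_e$, $|f_*|\le0.33$ throughout.

**The integrated ratio.** Dividing Eq. (8) by $10^4$ events gives $w\le0.03E^2$, which we use for both polarities. The deformation then shifts $R_{\rm NBOA}$ by at most 0.43% for $\nu_e$ and 1.1% for $\bar\nu_e$. Proposition 3(a) applies, so T2HK and $R_{\rm NBOA}$ together have no sensitivity by themselves. With existing data included,

$$\Delta\chi^2\le\chi^2_{\rm old}(h_*)+0.35. \tag{15}$$

For comparison, Ref. [5] attributes to this prior a gain of $8.6^2-4.7^2\simeq52$.

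The conclusion does not rest on the sharp cutoff. Tapering $f_*$ linearly to zero between 1.5 and 2 GeV raises the last term only to 0.75. Nor is it sensitive to our flux model: if other $\nu_e$ sources made the weight in $W$ five times larger, the last term would remain below 9.

Whatever sensitivity survives thus comes from the old measurements, which we have not refitted. Suppose, for orientation, that the reference curve reproduces them, that their relative errors are at least 15%, and that their bin averages of $|f_*|$ are below 0.5 for $\nu_e$. The penalty per data point used in Ref. [5] then gives $\chi^2_{\rm old}\le(0.5^2+0.33^2)/0.15^2\simeq16$, or about $4\sigma$.

**Any other use of the sample.** Proposition 3(c), with the same six intervals and at most 111 $\bar\nu_e$ events in $W$, gives

$$\Delta\chi^2\le9.1+15.7<25. \tag{16}$$

Even with perfect energy reconstruction, the monitored sample alone cannot bring T2HK to $5\sigma$ against all deformations.

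**What is needed.** Hyper-Kamiokande expects about 1850 $\nu_e$ and 1200 $\bar\nu_e$ signal events [14]. The condition $\kappa\simeq0.51$ therefore calls for roughly $10^3$ calibration events in each channel, distributed like the signal around 0.6 GeV. A stored-muon source [15] is a natural candidate.

### 5.2 DUNE with $\nu$SCOPE

The $\nu$SCOPE spectrum overlaps the first oscillation maximum of DUNE, so here the way the events are used matters. Appendix C solves a six-bin example with event numbers of the size expected at DUNE [16].

The example uses Gaussian statistics and has no energy migration. The common normalization of the two signals is left free, to represent the freedom in $\theta_{23}$ and $\theta_{13}$. The calibration has about $10^4$ $\nu_e$ events and a quarter as many $\bar\nu_e$ events. The latter corresponds to the 2% precision assumed in Ref. [5].

| Analysis | $\Delta\chi^2$, $\delta_{CP}=0$ | $\Delta\chi^2$, $\delta_{CP}=\pi$ | Sensitivity |
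|---|---|---|---|
| Nominal | 89.8 | 60.9 | $7.8\sigma$ |
| All deformations, $R_{\rm NBOA}$ | 5.2 | 3.3 | $1.8\sigma$ |
| All deformations, resolved spectrum | 74.9 | 50.0 | $7.1\sigma$ |

The integrated ratio fails because about half of its weight lies above 4 GeV, where DUNE has little signal. A deformation there can cancel the shift produced at the oscillation maximum. The minimizing function roughly doubles the $\bar\nu_e$ cross section above 5 GeV, so existing data would raise the second row.

The resolved spectrum preserves 91% of the nominal significance without help from existing data. This exceeds the fraction of about three quarters suggested by Eq. (11) for $\kappa\simeq1.4$, the smallest calibration-to-signal ratio in the example, because most bins are better calibrated than that.

These figures illustrate the mechanism and are not a DUNE forecast. A forecast requires evaluating Eq. (9) with the actual fluxes and migration matrices, which we have not done.

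## 6 Summary and conclusions

We have studied the CP-violation sensitivity of long-baseline experiments when the $\nu_e$ and $\bar\nu_e$ cross sections are arbitrary non-negative functions of energy. Our findings are the following.

- The marginalization over all deformations equals a finite-dimensional convex maximization. Each admissible point of that problem gives a rigorous lower bound and a valid test.
- A calibration satisfying Eq. (10) preserves at least $\kappa/(1+\kappa)$ of the nominal $\Delta\chi^2$, and this constant is optimal. A $5\sigma$ sensitivity at maximal CP violation is guaranteed by $\kappa\simeq1.04$ for DUNE and $\kappa\simeq0.51$ for T2HK.
- The $8.6\sigma$ found for T2HK with $R_{\rm NBOA}$ in Ref. [5] is specific to the family scanned there. Against the deformation (14), that prior contributes less than one unit of $\Delta\chi^2$. Under the assumptions of Secs. 3 and 5.1, the monitored sample is too small at low energy for any binning to reach $5\sigma$ alone.
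- For DUNE, a simplified example indicates that the planned $\nu$SCOPE sample is large enough, provided it is resolved in energy and antineutrino data are taken.

A determination of $\delta_{CP}$ that makes no assumption about the electron-flavor cross sections therefore calls for calibration events at the energies of the appearance signal, in numbers comparable to that signal.

## Appendix A: Proofs

### A.1 Theorem 1

For $u>-1$,

$$d(n,\mu)-2\big[n\ln(1+u)-u\mu\big]=n\,\psi\big(\mu(1+u)/n\big)\ge0, \tag{17}$$

with equality when $1+u=n/\mu$. Sum this over bins and insert $\mu_k=b_k+\int K_kh$. For admissible $u$ the term $-2\int h\sum_ku_kK_k$ is non-negative. Hence the left side of Eq. (9) is at least the right side.

For the converse, let $\mathcal Q$ be the closure of the set of vectors $(\int K_kh)_k$ with $h\ge0$. It is a closed convex cone in the non-negative orthant. The function $x\mapsto\sum_kd(n_k,b_k+x_k)$ diverges at infinity and when any $b_k+x_k\to0$. It therefore attains its minimum on $\mathcal Q$ at some $x^*$. By continuity, that minimum is the left side of Eq. (9).

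Define $1+u_k=n_k/(b_k+x_k^*)$, so that the gradient at $x^*$ is $-2u$. For $x\in\mathcal Q$ and $t\ge0$ we have $x^*+tx\in\mathcal Q$, so $u\cdot x\le0$. Taking $h$ to be the indicator function of the set where $\sum_ku_kK_k>0$ shows that this set has measure zero. Thus $u$ is admissible.

Rescaling $x^*$ also stays within $\mathcal Q$, so $u\cdot x^*=0$. Equality holds in Eq. (17) for every bin, and the two sides of Eq. (9) agree. ∎

### A.2 Theorem 2

We first solve the problem for one bin. For $n,\mu,M>0$, let

$$G(\mu)=\min_{Z>0}\big[d(n,\mu Z)+M\psi(Z)\big].$$

The minimum is at $Z=(n+M)/(\mu+M)$, which gives

$$G(\mu)=2\Big[n\ln\frac n\mu-(n+M)\ln\frac{n+M}{\mu+M}\Big],\qquad G'(\mu)=\frac{M}{\mu+M}\,\frac{\partial d(n,\mu)}{\partial\mu}.$$

Both $G$ and $d$ vanish at $\mu=n$, and $\partial d/\partial\mu$ has constant sign between $n$ and $\mu$. Integrating,

$$\frac{M}{M+\max(n,\mu)}\,d(n,\mu)\le G(\mu)\le\frac{M}{M+\min(n,\mu)}\,d(n,\mu). \tag{18}$$

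Now fix $\theta$ and $h$. By Eq. (10), the undeformed signal in bin $i$ is $s_i=\sum_jT_{ij}m_j$. The deformed signal is $s_iz_i$, where

$$z_i=\frac1{s_i}\sum_jT_{ij}m_jy_j$$

is a convex combination of the $y_j$. For bins with $s_i=0$ we set $z_i=1$.

Let $c_i=\max(1,n_i/\mu_i)$. The second condition in Eq. (10), followed by Jensen's inequality, gives

$$\sum_jm_j\psi(y_j)\ \ge\ \kappa\sum_ic_i\sum_jT_{ij}m_j\psi(y_j)\ \ge\ \kappa\sum_ic_is_i\,\psi(z_i).$$

The ratio $Z_i=\mu_i(\theta,h)/\mu_i=(b_i+s_iz_i)/(b_i+s_i)$ is a convex combination of 1 and $z_i$. Since $\psi(1)=0$, we have $\mu_i\psi(Z_i)\le s_i\psi(z_i)$. Therefore

$$\chi^2_{\rm cal}(h)\ge\sum_iM_i\,\psi(Z_i),\qquad M_i=\kappa\max(n_i,\mu_i).$$

Applying the lower bound of Eq. (18) in each bin,

$$\sum_id(n_i,\mu_iZ_i)+\chi^2_{\rm cal}(h)\ \ge\ \frac{\kappa}{1+\kappa}\sum_id(n_i,\mu_i).$$

Add $\Pi\ge\frac{\kappa}{1+\kappa}\Pi$ and take the infimum over $h$ and $\theta$. This proves the lower bound in Eq. (11). The upper bound follows by choosing $h=1$. For an unbinned calibration, the sums over $j$ become integrals and the argument is unchanged.

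To show optimality, take one bin with no background, a single tested $\theta$ with $\Pi=0$, and $C=\kappa\max(1,n/\mu)K$. Then Eq. (10) holds and $\Delta\chi^2=G(\mu)$ with $M=\kappa\max(n,\mu)$. By Eq. (18), $G/d\to\kappa/(1+\kappa)$ as $n/\mu\to1$. ∎

## Appendix B: The $K_{e3}$ flux bound

We neglect the electron mass and take a constant form factor. Let $x=2E_\nu^*/m_K$ and $y=2E_e^*/m_K$ in the kaon rest frame, and let $x_0=1-m_{\pi^0}^2/m_K^2=0.9252$.

The Dalitz density is proportional to $(1-x)(1-y)-(1-x_0)$. It is linear in $y$, and falls from $x(x_0-x)$ to zero over an interval of length $x(x_0-x)/(1-x)$. The normalized neutrino spectrum is therefore

$$\rho(x)=\frac{x^2(x_0-x)^2}{J\,(1-x)},\qquad J=0.04826.$$

The decay is isotropic and $E\,d^3N/dp^3$ is Lorentz invariant. In any frame, then,

$$\frac{dN}{dE\,d\Omega}=\frac{E}{4\pi}\,\frac{4}{m_K^2}\,\frac{\rho(x)}{x}. \tag{19}$$

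The kaon momentum and the emission angle enter only through $x$. The maximum of $\rho(x)/x$ solves $2x^2-3x+x_0=0$. It lies at $x=0.434$ and equals 3.83, which gives $\lambda=62.9\ {\rm GeV}^{-2}$ in Eq. (6). The flux at distance $D\ge z$ is Eq. (19) divided by $D^2$, and Eq. (7) follows.

The design values [6] enter as follows.

- There are $1.4\times10^{19}$ protons on target, with $1.3\times10^{-3}$ kaons per proton. A fraction 0.465 decay in the 40 m tunnel, and the branching ratio is 5.07%. Thus $N_{e3}=4.3\times10^{14}$.
- The 500 t detector contains $N_T=3.0\times10^{32}$ nucleons.
- The detector is 23 m long and starts 25 m after the tunnel. For decays spread uniformly along the tunnel,

$$\langle z^{-2}\rangle=\frac{1}{40\times23\ {\rm m}^2}\,\ln\frac{48\times65}{25\times88}=3.8\times10^{-4}\ {\rm m}^{-2}.$$

The exponential decay law favors upstream decays and can only lower this average. Substitution in Eq. (7) gives $295E^2$ events per GeV, which we round up in Eq. (8).

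## Appendix C: The six-bin example

The unoscillated counts and backgrounds below are round numbers chosen to resemble DUNE. Signals are the unoscillated counts multiplied by Eq. (5) at the bin centers. For $\bar\nu_e$, the unoscillated counts are scaled by 0.45, the backgrounds are the same, and the calibration counts are divided by 4.

The calibration counts follow Eq. (19) for 8.5 GeV kaons, within about 50 mrad of the axis and with $\sigma\propto E$. All spectra are taken flat within each bin, so an arbitrary $f$ enters only through its bin averages $f_i$.

| Bin [GeV] | 1.5–2 | 2–2.5 | 2.5–3 | 3–4 | 4–5 | 5–8 |
|---|---|---|---|---|---|---|
| Unoscillated | 4000 | 6000 | 7500 | 11000 | 3000 | 3500 |
| Background | 60 | 60 | 60 | 100 | 60 | 140 |
| Calibration $m_i$ | 360 | 660 | 1000 | 2780 | 2680 | 2330 |
| $\nu_e$, $-90^\circ$ | 251 | 486 | 550 | 603 | 109 | 63 |
| $\nu_e$, $0$ | 137 | 353 | 450 | 543 | 105 | 66 |
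| $\nu_e$, $\pi$ | 251 | 410 | 436 | 461 | 82 | 48 |
| $\bar\nu_e$, $-90^\circ$ | 5 | 29 | 55 | 89 | 21 | 16 |
| $\bar\nu_e$, $0$ | 5 | 48 | 88 | 136 | 31 | 22 |
| $\bar\nu_e$, $\pi$ | 22 | 62 | 84 | 108 | 23 | 15 |

Let $s_i$ be the tested signal, $g_i=s_i^{\rm true}/s_i-1$, and $\omega_i=s_i^2/n_i$. Linearizing in $f_i$ and in a normalization shift $\zeta$, each channel contributes $\sum_i\omega_i(g_i-\zeta-f_i)^2$. Bars denote antineutrinos. The common part of $\zeta$ and $\bar\zeta$ is free, and their difference has variance $V=2(0.02)^2$.

**Nominal analysis.** Set $f_i=0$, and define

$$S=\sum_i\omega_i,\qquad\langle g\rangle=\frac1S\sum_i\omega_ig_i,\qquad Q=\sum_i\omega_i\big(g_i-\langle g\rangle\big)^2.$$

Minimizing over $\zeta$ and $\bar\zeta$ gives

$$\Delta\chi^2=Q+\bar Q+\frac{\big(\langle g\rangle-\langle\bar g\rangle\big)^2}{1/S+1/\bar S+V}. \tag{20}$$

**Resolved spectrum.** Add $\sum_im_if_i^2$ in each channel. Minimizing over $f_i$ replaces $1/\omega_i$ by $1/\omega_i+1/m_i$ in Eq. (20). A 1% flux error per polarity adds $2(0.01)^2$ to $V$.

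| Case | $(S,\langle g\rangle,Q)$ | $(\bar S,\langle\bar g\rangle,\bar Q)$ | $\Delta\chi^2$ |
|---|---|---|---|
| Nominal, $0$ | (1127, 0.229, 36.8) | (206, −0.358, 0.2) | 89.8 |
| Nominal, $\pi$ | (1176, 0.211, 13.5) | (182, −0.337, 5.3) | 60.9 |
| Resolved, $0$ | (920, 0.222, 31.5) | (176, −0.357, 0.1) | 74.9 |
| Resolved, $\pi$ | (900, 0.224, 9.6) | (155, −0.329, 4.7) | 50.0 |

**Integrated ratio.** Add instead $(\sum_iw_if_i/0.02)^2$, with $w_i=m_i/\sum_jm_j$. By the Cauchy–Schwarz inequality, the minimum over $f_i$ in one channel is

$$\frac{\big(\sum_iw_ig_i-\zeta\big)^2}{\sum_iw_i^2/\omega_i+0.02^2}.$$

Minimizing over the normalizations gives

$$\Delta\chi^2=\frac{\big[\sum_iw_i(g_i-\bar g_i)\big]^2}{\sum_iw_i^2\,(1/\omega_i+1/\bar\omega_i)+2(0.02)^2+V}. \tag{21}$$

For $\delta_{CP}=0$, the sums in the numerator and denominator are 0.425 and 0.0332, giving 5.2. For $\delta_{CP}=\pi$, they are 0.448 and 0.0595, giving 3.3.

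## References

[1] P. Huber, M. Mezzetto and T. Schwetz, *On the impact of systematical uncertainties for the CP violation measurement in superbeam experiments*, arXiv:0711.2950.

[2] T. Dieminger et al., arXiv:2301.08065.

[3] S. Puhan, *Model dependence of the $\nu_e/\nu_\mu$ cross-section ratio in resonant pion production on argon at DUNE energies*, arXiv:2612.44883.

[4] D. C. Hackett, J. Isaacson, S. W. Li, K. Tame-Narvaez and M. L. Wagman, *Machine Learning Neutrino-Nucleus Cross Sections II: More Leptons*, arXiv:2610.30338.

[5] J. P. Pinheiro and S. Urrea, *Improving the robustness of the $\delta_{CP}$ determination with $\nu$SCOPE*, arXiv:2604.20956.

[6] F. Acerbi et al., *SBN@CERN: A short-baseline neutrino beam at CERN for high-precision cross-section measurements*, arXiv:2503.21589.

[7] J. Hernández-García, J. López-Pavón and S. Urrea, *Sharpening New Physics Searches in Neutrino Oscillations with DUNE-PRISM*, arXiv:2604.20951.

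[8] A. Goldenshluger, A. Juditsky and A. Nemirovski, *Hypothesis testing by convex optimization*, arXiv:1311.6765.

[9] M. Larsson, A. Ramdas and J. Ruf, *The numeraire e-variable and reverse information projection*, arXiv:2402.18810.

[10] T.-P. Li and Y.-Q. Ma, Astrophys. J. 272 (1983) 317.

[11] D. Blackwell, *Equivalent comparisons of experiments*, Ann. Math. Statist. 24 (1953) 265.

[12] H. Nunokawa, S. Parke and J. W. F. Valle, *CP violation and neutrino oscillations*, arXiv:0710.0554.

[13] P. B. Denton, *Probing CP violation with neutrino disappearance alone*, arXiv:2309.03262.

[14] K. Abe et al., *Hyper-Kamiokande Design Report*, arXiv:1805.04163.

[15] X. Lu, *nuSTORM: a unique GeV electron-(anti)neutrino machine*, arXiv:2611.27549.

[16] DUNE Collaboration, *Long-baseline neutrino oscillation physics potential of the DUNE experiment*, arXiv:2006.16043.
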